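\documentclass[11pt]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title[Sharp $L^\infty$ and H\"older estimates]{Sharp $L^{\infty}$ and H\"older estimates for parabolic and elliptic complex Monge-Amp\`ere equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $(-\partial_t\varphi)\omega_\varphi^n=e^F\omega_0^n$ of Chen and Cheng on a compact K\"ahler manifold. For a nondecreasing weight $W$, a bound for $\int e^FW(F^+)$ implies an $L^\infty$ bound if and only if $\int_0^\infty W^{-1/n}<\infty$. For $e^F\in L^p$, $1<p<\infty$, we obtain the optimal H\"older exponents $\frac{2}{(n+1)q}$ in space and $\frac1{(n+1)q}$ in time, where $q=\frac p{p-1}$. The same argument gives the endpoint exponent $\frac2{nq}$ for the elliptic equation. The $L^\infty$ estimate extends to parabolic Hessian equations.
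\end{abstract}

\maketitle

\section{Introduction}

The purpose of this work is to find the optimal form of the $L^\infty$ and H\"older estimates for a parabolic complex Monge-Amp\`ere equation. Throughout, $(M,\omega_0)$ is a compact connected K\"ahler manifold of dimension $n$, $dd^c=\sqrt{-1}\partial\bar\partial$ and $\omega_u=\omega_0+dd^cu$. We write $[u]_\alpha$ for the $\alpha$-H\"older seminorm on $M$, and $q$ for the conjugate exponent of $p\in(1,\infty]$.

For the elliptic equation $\omega_u^n=g\omega_0^n$, Ko\l odziej \cite{K98} proved an $L^\infty$ estimate when $g\in L^1(\log L)^\sigma$ with $\sigma>n$, and Guo, Phong and Tong \cite{GPT} gave a PDE proof. When $g\in L^p$ the solution is H\"older continuous \cite{K08}, with any exponent below $\frac2{1+nq}$ \cite{DDGHKZ}, while the examples of \cite{Plis,GKZ} exclude exponents above $\frac2{nq}$. Very recently Hu and Zhou \cite{HZ} obtained every exponent strictly below $\frac2{nq}$, and they report that McCleerey has announced the same result. They leave the endpoint $\frac2{nq}$ open.

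Chen and Cheng \cite{CC} considered the parabolic equation
\begin{equation}\label{eq}
(-\partial_t\varphi)\,\omega_\varphi^n=e^F\omega_0^n\quad\text{on }[0,T]\times M,\qquad \varphi(0,\cdot)=\varphi_0 .
\end{equation}
Their main theorem bounds $\|\varphi\|_{L^\infty}$ when $e^F\in L^1(\log L)^\sigma$ with $\sigma>n+1$. For $e^F\in L^p$ they obtain the H\"older exponents $\alpha$ in space and $\alpha/2$ in time, for $\alpha<\frac2{1+(n+1)q}$. The threshold $n+1$ reappears in later work. Zhao \cite{Zhao} proved estimates independent of $T$ for the normalized solution, when $F$ does not depend on $t$ and $\sigma>n+1$. Liu \cite{Liu} proved a local parabolic Alexandrov type estimate for weights $W$ with $\int_0^\infty W^{-1/(n+1)}<\infty$.

As in \cite{CC}, our estimates for (\ref{eq}) are a priori estimates: a \emph{solution} is smooth, with $\partial_t\varphi<0$ and $\omega_\varphi>0$. We write $\varphi_t=\varphi(t,\cdot)$. For a nondecreasing function $W:[0,\infty)\to(0,\infty)$, put
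\[
\Ent_W(F)=\int_{[0,T]\times M}e^FW(F^+)\,\omega_0^ndt,\qquad J_W=\int_0^\infty W(x)^{-\frac1n}dx .
\]
The first result determines all weights for which the $L^\infty$ estimate holds.

\begin{thm}\label{t1}
\begin{enumerate}
\item If $J_W<\infty$, every solution of (\ref{eq}) satisfies
\[
0\le\varphi_0-\varphi\le C(1+\osc\varphi_0)\big(Q+Q^{\frac1{n+1}}\big),\qquad Q=T+J_W^n\Ent_W(F),
\]
where $C$ depends only on $(M,\omega_0)$.
\item If $J_W=\infty$, then for every $(M,\omega_0)$ and $T>0$ there is a sequence of solutions with $\varphi_0=0$ along which $\Ent_W(F)$ is bounded and $\|\varphi\|_{L^\infty}\to\infty$.
\end{enumerate}
\end{thm}

Thus a bound in $L^1(\log L)^\sigma$ suffices exactly when $\sigma>n$. Next we determine the H\"older exponents.

\begin{thm}\label{t2}
Let $1<p\le\infty$ and $\alpha_*=\frac2{(n+1)q}$. Let $\varphi$ solve (\ref{eq}) with $\|e^F\|_{L^p([0,T]\times M)}\le\Lambda$.
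\begin{enumerate}
\item We have $|\varphi_t-\varphi_s|\le C|t-s|^{\alpha_*/2}$, where $C$ depends only on $(M,\omega_0)$, $p$, $T$, $\Lambda$ and $\osc\varphi_0$.
\item For $\alpha\in(0,1)$ with $\alpha\le\alpha_*$ we have $\sup_t[\varphi_t]_\alpha\le C$, where $C$ also depends on $\alpha$ and $[\varphi_0]_\alpha$. If $p<\infty$, then $T$ and $F$ enter this constant only through a bound for $\|\int_0^Te^Fdt\|_{L^p(M)}$.
\item For every $(M,\omega_0)$, neither the modulus $r^{\alpha_*/2}$ in time nor the modulus $r^{\alpha_*}$ in space can be replaced by one of smaller order as $r\to0$, even for $\varphi_0=0$.
\end{enumerate}
\end{thm}

The value $\alpha=\alpha_*$ is allowed in (2) unless $n=1$ and $p=\infty$. The proof of (2) also settles the endpoint question for the elliptic equation.

\begin{thm}\label{t3}
Let $1<p\le\infty$ with $\frac2{nq}<1$, which is automatic if $n\ge2$ and $p<\infty$. If $u$ is a bounded $\omega_0$-psh function with $\omega_u^n=g\omega_0^n$ and $g\in L^p(M)$, then
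\[
[u]_{\frac2{nq}}\le C(M,\omega_0,p,\|g\|_{L^p}).
\]
For every $(M,\omega_0)$, the modulus $r^{2/(nq)}$ cannot be replaced by one of smaller order.
\end{thm}

We make no claim about Lipschitz bounds when the critical exponent equals $1$.

Finally we consider the parabolic Hessian equations of \cite{CC},
\begin{equation}\label{hess}
f(-\partial_t\varphi,\lambda[h_\varphi])=e^F,\qquad(-\partial_t\varphi,\lambda[h_\varphi])\in\Gamma .
\end{equation}
Here $\lambda[h_\varphi]$ denotes the eigenvalues of $\omega_\varphi$ with respect to $\omega_0$. The cone $\Gamma\subset\{\sum_{i=0}^n\lambda_i>0\}$ contains the positive cone $\Gamma_+$, and $\Gamma$ and $f$ are symmetric in $\lambda_1,\dots,\lambda_n$.

\begin{thm}\label{t4}
Assume that $f\ge\gamma(\lambda_0\cdots\lambda_n)^{\frac1{n+1}}$ on $\Gamma_+$ for some $\gamma>0$, and that $J_W<\infty$. If smooth functions $\varphi$, $F$ satisfy (\ref{hess}) on $[0,T]\times M$, then $\|\varphi\|_{L^\infty}$ is bounded in terms of $(M,\omega_0)$, $\gamma$, $W$, $T$, $\|\varphi_0\|_{L^\infty}$ and $\Ent_W((n+1)F)$.
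\end{thm}

The starting point is an energy inequality on a single time slice, which localizes an identity used in \cite[Lemma 2.1]{CC}. Combined with Ko\l odziej's capacity method \cite{K98}, it gives the $L^\infty$ bound and the continuity in time. For continuity in space we use a Kiselman-Legendre transform, as in \cite{BD,DDGHKZ}, but in one complex direction only, and at a scale where the H\"older seminorm is nearly attained. The set where the transform exceeds the solution is then sparse on each line in that direction. This yields a Sobolev inequality with the correct scaling, and so there is no loss in the exponent.

Section 2 contains the estimates for the Monge-Amp\`ere equations and the examples showing that they are sharp. Section 3 treats Hessian equations.

\section{Estimates for the complex Monge-Amp\`ere equations}

For a Borel set $E\subset M$ write $|E|=\int_E\omega_0^n/\int_M\omega_0^n$. Wedge products for bounded $\omega_0$-psh functions are those of Bedford and Taylor. The functional $I(u)=\frac1{n+1}\sum_{j=0}^n\int_Mu\,\omega_u^j\wedge\omega_0^{n-j}$ satisfies
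\begin{equation}\label{I}
I(v)-I(u)=\frac1{n+1}\sum_{j=0}^n\int_M(v-u)\,\omega_u^j\wedge\omega_v^{n-j}\le\int_M(v-u)\,\omega_u^n ,
\end{equation}
and $\omega_{\max(u,v)}^n=\omega_v^n$ on $\{v>u\}$; see \cite{GZ}. For a solution of (\ref{eq}) and $0\le s<t\le T$, put
\[
g_{s,t}(x)=\int_s^te^{F(\sigma,x)}d\sigma .
\]

\begin{lem}\label{energy}
If $v$ is $\omega_0$-psh and $\varphi_t\le v\le\varphi_s$, then
\[
I(v)-I(\varphi_t)\le\int_{\{v>\varphi_t\}}g_{s,t}\,\omega_0^n .
\]
\end{lem}

\begin{proof}
Let $E=\{v>\varphi_t\}$ and $\eps>0$, and put $v_\sigma=\max(\varphi_\sigma,v-\eps)$ for $\sigma\in[s,t]$. Then $v_\sigma$ is nonincreasing in $\sigma$ and $v_s=\varphi_s$. Moreover $v_\sigma=\varphi_\sigma$ on the open set $\{\varphi_t>v-\eps\}$, which contains $M\setminus E$. For $s\le a<b\le t$, (\ref{I}) therefore gives
\[
I(v_b)-I(v_a)\le\int_M(v_b-v_a)\,\omega_{v_a}^n\le\int_{M\setminus E}(\varphi_b-\varphi_a)\,\omega_{\varphi_a}^n .
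\]
Sum over a partition of $[s,t]$ and let the mesh tend to zero. By (\ref{eq}) we get $I(v_t)-I(\varphi_s)\le-\int_{M\setminus E}g_{s,t}\omega_0^n$. Since $\frac d{d\sigma}I(\varphi_\sigma)=-\int_Me^F\omega_0^n$, we also have $I(\varphi_s)-I(\varphi_t)=\int_Mg_{s,t}\omega_0^n$. Add the two relations and let $\eps\to0$, so that $v_t\to v$ uniformly.
\end{proof}

\subsection{The $L^\infty$ bound and continuity in time}

For $g\ge0$ on $M$ define
\[
\mu_j(g)=\sup\Big\{\int_Eg\,\omega_0^n:\ |E|\le e^{1-2^j}\Big\},\qquad N(g)=\sum_{j\ge0}\big(2^{jn}\mu_j(g)\big)^{\frac1{n+1}} .
\]

\begin{prop}\label{sup}
With $N=N(g_{s,t})$ and $C=C(M,\omega_0)$, we have
\[
0\le\varphi_s-\varphi_t\le C(1+\osc\varphi_s)(N+N^{n+1}).
\]
\end{prop}

\begin{proof}
Let $\Capa(E)$ be the supremum of $\int_E\omega_\psi^n$ over $\omega_0$-psh functions with $-1\le\psi\le0$. We use the volume-capacity inequality $|E|\le C\exp(-c\Capa(E)^{-1/n})$; see \cite{GZ05,GZ}. It provides $c_1>0$ such that for all $j\ge0$,
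\begin{equation}\label{vc}
\Capa(E)\le c_12^{-jn}\quad\Longrightarrow\quad|E|\le e^{1-2^{j+1}} .
\end{equation}
Put $B=2+\osc\varphi_s$ and $\Omega_\sigma=\{\varphi_t<\varphi_s-\sigma\}$. Given $\sigma\ge0$, $\tau>0$ and $\psi$ as above, let $\theta=\min(\tau,1)$ and
\[
v=\max\big(\varphi_t,\ (1-\theta)\varphi_s+\theta(\psi+\inf\varphi_s)-\sigma\big).
\]
The second entry lies between $\varphi_s-\sigma-(B-1)\tau$ and $\varphi_s-\sigma$. Hence $v\le\varphi_s$ and $\{v>\varphi_t\}\subset\Omega_\sigma$. On $\Omega_{\sigma+B\tau}$ we have $v-\varphi_t>\tau$ and $\omega_v^n\ge\theta^n\omega_\psi^n$. Keep only the term $j=0$ in (\ref{I}), apply Lemma \ref{energy}, and take the supremum over $\psi$. This gives
\begin{equation}\label{cap}
\min(\tau,\tau^{n+1})\Capa(\Omega_{\sigma+B\tau})\le(n+1)\int_{\Omega_\sigma}g_{s,t}\,\omega_0^n .
\end{equation}
Let $b_j=(n+1)c_1^{-1}2^{jn}\mu_j(g_{s,t})$ and $\tau_j=\max(b_j,b_j^{1/(n+1)})$, so that $\min(\tau_j,\tau_j^{n+1})=b_j$. Set $\sigma_0=0$ and $\sigma_{j+1}=\sigma_j+B\tau_j$. By (\ref{vc}), (\ref{cap}) and induction, $|\Omega_{\sigma_j}|\le e^{1-2^j}$ for all $j$. By continuity, $\varphi_s-\varphi_t\le B\sum_j\tau_j\le CB(N+N^{n+1})$.
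\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}(1)]
For $i\ge0$ let $E_i$ be the integral of $e^F\omega_0^ndt$ over $\{2^{i-1}<F\le2^i\}$. Then $\sum_iE_iW(2^{i-1})\le\Ent_W(F)$. Splitting at $F=2^{j-1}$, we find
\[
\mu_j(g_{0,T})\le CTe^{-2^{j-1}}+\sum_{i\ge j}E_i .
\]
Use the subadditivity of $x^{1/(n+1)}$, sum first over $j\le i$, and apply H\"older's inequality:
\[
\begin{split}
N(g_{0,T})&\le CT^{\frac1{n+1}}+C\sum_i(2^{in}E_i)^{\frac1{n+1}}\\
&\le CT^{\frac1{n+1}}+C\Ent_W(F)^{\frac1{n+1}}\Big(\sum_i2^iW(2^{i-1})^{-\frac1n}\Big)^{\frac n{n+1}} .
\end{split}
\]
The last sum is at most $4J_W$ because $W$ is nondecreasing. Thus $N(g_{0,T})^{n+1}\le CQ$, and Proposition \ref{sup} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}(1)]
H\"older's inequality gives $\mu_j(g)\le C\|g\|_{L^p}e^{-2^j/q}$, so $N(g)^{n+1}\le C\|g\|_{L^p}$. By Proposition \ref{sup} with $s=0$,
\begin{equation}\label{osc}
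\osc_{[0,T]\times M}\varphi\le C(M,\omega_0,p)(1+\osc\varphi_0)(1+\|g_{0,T}\|_{L^p}).
\end{equation}
Since $\|g_{s,t}\|_{L^p}\le\Lambda(t-s)^{1/q}$, a second application of Proposition \ref{sup} finishes the proof.
\end{proof}

\subsection{H\"older continuity in space}

For $p<\infty$ both spatial estimates follow from the next proposition, in which no equation appears. The case $a=0$ is the parabolic one, and $a=1$ is the elliptic one.

\begin{prop}\label{main}
Let $1<q<\infty$, $a\in\{0,1\}$, $\Lambda>0$, and let $\alpha\in(0,1)$ satisfy $\alpha\le\frac2{(n+1-a)q}$. Let $u$ be smooth and $\omega_0$-psh with $\osc u\le B$, and let $\phi\in C^\alpha(M)$ with $\phi\ge u$. Suppose that
\begin{equation}\label{hyp}
I(v)-I(u)\le\Lambda\,\|v-u\|_{L^\infty}^a\,|\{v>u\}|^{\frac1q}
\end{equation}
for every continuous $\omega_0$-psh function $v$ with $u\le v\le\phi$. Then
\[
[u]_\alpha\le C\big(1+[\phi]_\alpha+\Lambda^{\frac1{n+1-a}}\big),
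\]
where $C$ depends only on $(M,\omega_0)$, $q$, $\alpha$ and $B$.
\end{prop}

In the proof, $c$ and $C$ denote positive constants with this dependence. Adding a constant to $u$ and $\phi$, we assume $0\le u\le B$. Put $H=[u]_\alpha$, which is finite. We may assume
\begin{equation}\label{large}
H\ge H_0(1+[\phi]_\alpha),
\end{equation}
where $H_0$ is a large constant with the same dependence, fixed after all the others.

Let $\BB_r\subset\CC^n$ be the ball of radius $r$ about $0$. Fix finitely many charts, each identified with a neighborhood of $\overline{\BB}_4$, such that the balls $\BB_{1/2}$ cover $M$. In the $i$-th chart write $\omega_0=dd^c\rho_i$ and $u_i=\rho_i+u$. For $z\in\BB_3$, a unit vector $\xi\in\CC^n$ and $0<r\le1$, define
\[
\begin{split}
m_i(z,\xi,r)&=\frac1{2\pi}\int_0^{2\pi}u_i(z+re^{\sqrt{-1}\theta}\xi)\,d\theta-u_i(z),\\
\nu_i(z,\xi,r)&=r\partial_rm_i(z,\xi,r)=\frac1{2\pi}\int_{|\zeta|<r}\Delta_\zeta u_i(z+\zeta\xi)\,dA(\zeta).
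\end{split}
\]
Here $\Delta_\zeta$ and $dA$ are the Euclidean Laplacian and area on $\CC$. The function $m_i$ is nonnegative, nondecreasing and convex in $\log r$. In particular $\nu_i(z,\xi,r)\log2\le m_i(z,\xi,2r)$, and so
\begin{equation}\label{mnu}
m_i(z,\xi,r)+\nu_i(z,\xi,r)\le C\min(1,Hr^\alpha)\qquad(r\le\tfrac12).
\end{equation}
The first step is to select a scale.

\begin{lem}\label{scale}
There are $i_*$, $z_*\in\BB_1$, $\xi_*$ and $0<\delta\le\frac12$ such that $h=\nu_{i_*}(z_*,\xi_*,\delta)$ satisfies
\[
cH\delta^\alpha\le h\le C .
\]
\end{lem}

\begin{proof}
Let $L$ be the supremum of $r^{-\alpha}\nu_i(z,\xi,r)$ over all $i$, $\xi$, $z\in\BB_1$ and $r\le\frac12$. By (\ref{large}) and (\ref{mnu}), it suffices to show that $H\le C(1+L)$.

Fix $z\in\BB_{1/2}$ and put $U(\zeta)=u_i(z+\zeta\xi)$. Let $\mu$ be the restriction of $\frac1{2\pi}\Delta U\,dA$ to $\{|\zeta|<\frac14\}$, and let $P(\zeta)=\int\log|\zeta-\eta|\,d\mu(\eta)$. For $|\zeta|\le\frac14$ and all $r>0$, the disc $D(\zeta,r)$ has $\mu$-measure at most $Lr^\alpha$. If also $|\zeta'|\le\frac14$ and $\ell=|\zeta-\zeta'|$, then
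\[
P(\zeta')-P(\zeta)\le\int\log\Big(1+\frac \ell{|\zeta-\eta|}\Big)d\mu(\eta)=\int_0^\infty\frac{\ell\,\mu(D(\zeta,r))}{r(r+\ell)}\,dr\le CL\ell^\alpha ,
\]
because $0<\alpha<1$. The function $U-P$ is harmonic on $\{|\zeta|<\frac14\}$, with oscillation at most $C(1+L)$. Hence $|U(\zeta)-U(0)|\le C(1+L)|\zeta|^\alpha$ for $|\zeta|\le\frac18$. As $i$, $z$ and $\xi$ are arbitrary, the claim follows.
\end{proof}

We keep these $h$ and $\delta$. Since $\delta^\alpha\le C/H_0$, we may take $\delta$ as small as we need. By (\ref{mnu}),
\begin{equation}\label{growth}
m_i(z,\xi,r)+\nu_i(z,\xi,r)\le Ch\,(r/\delta)^\alpha\qquad(z\in\BB_3,\ r\le\tfrac12).
\end{equation}
Next we construct a comparison function in a single chart, using a single direction.

\begin{lem}\label{local}
There are a chart $i$, a unit vector $\xi$, a Lipschitz function $w$ on $\BB_3$, and numbers $1\le R\le C$ and $ch\le\kappa\le h$, such that:
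\begin{enumerate}
\item $1<\sup w\le C$ and $\{w>0\}\subset\BB_2$;
\item $u_i+\kappa w-\kappa|z|^2$ is psh;
\item $m_i(z,\xi,R\delta)\ge h(1+w(z))$ on $\BB_3$;
\item $u+\kappa w^+\le\phi$ on $\BB_3$.
\end{enumerate}
\end{lem}

\begin{proof}
For every chart and direction define
\[
K_i(z,\xi)=\inf_{0<r\le\sqrt\delta}\Big(\frac{m_i(z,\xi,r)}h-\log\frac r\delta\Big).
\]
This is finite and Lipschitz in $z$, since $u$ is smooth. The circle mean $u_i+m_i(z,\xi,|e^\zeta|)$ is psh in $(z,\zeta)$ and independent of $\operatorname{Im}\zeta$. By Kiselman's minimum principle \cite{Kis}, $u_i+hK_i(\cdot,\xi)$ is psh. Taking $r=\delta$ shows $K_i\le C$. At $(i_*,z_*,\xi_*)$ the expression being minimized is convex in $\log r$ and stationary at $r=\delta$. Therefore $K_{i_*}(z_*,\xi_*)\ge0$.

We now compare charts. A point $z\in\BB_3$ of the $i$-th chart has a coordinate $\tilde z\in\BB_{1/2}$ in some chart $j$. The transition map $\Theta$ satisfies
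\[
\Theta(z+\zeta\xi)=\tilde z+\lambda\zeta\tilde\xi+O(|\zeta|^2),\qquad|\tilde\xi|=1,\quad0<\lambda\le C_0,
\]
where $C_0\ge1$ and the error bound depend only on the atlas. The function $u_i-u_j\circ\Theta$ is pluriharmonic, and $Hr^{2\alpha}\le Ch$ for $r\le\sqrt\delta$. For such $r$ we obtain
\[
m_i(z,\xi,r/C_0)\le m_j(\tilde z,\tilde\xi,\lambda r/C_0)+Ch\le m_j(\tilde z,\tilde\xi,r)+Ch .
\]
Consequently there is a constant $C_1>0$ with
\begin{equation}\label{charts}
K_i(z,\xi)\le K_j(\tilde z,\tilde\xi)+C_1 .
\end{equation}

Choose $A>0$ so that $A\rho_i-(C_1+4)|z|^2$ is psh on $\BB_3$ in every chart. Let $S$ be the supremum of $K_i(z,\xi)-Au(z)$ over all $i$, $\xi$ and $z\in\BB_1$. Then $-AB\le S\le C$. Pick $(i,z_0,\xi)$, with $z_0\in\BB_1$, at which this quantity exceeds $S-1$, and set
\[
w(z)=K_i(z,\xi)-Au(z)-S+2-(C_1+3)|z-z_0|^2,\qquad\kappa=\frac h{1+Ah}.
\]
We have $w(z_0)>1$, and (\ref{charts}) gives $w\le C_1+2-(C_1+3)|z-z_0|^2$ on $\BB_3$. This proves (1). Statement (2) follows from the identity
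\begin{equation}\label{identity}
u_i+\kappa w=\frac{u_i+hK_i(\cdot,\xi)}{1+Ah}+\kappa\big(A\rho_i-(C_1+3)|z-z_0|^2\big)+\text{const}.
\end{equation}
Let $R=e^{AB+3}$. As $\delta$ is small, $R\delta\le\sqrt\delta$. Thus
\[
w\le K_i(\cdot,\xi)+AB+2\le h^{-1}m_i(\cdot,\xi,R\delta)-1,
\]
which is (3). Finally, by $u\le\phi$ and (\ref{large}),
\[
u(z)+m_i(z,\xi,R\delta)\le\phi(z)+C(1+[\phi]_\alpha)(R\delta)^\alpha\le\phi(z)+h .
\]
With (3) this gives $u+hw\le\phi$, and (4) follows.
\end{proof}

After a unitary change of coordinates, $\xi=(1,0,\dots,0)$. Write $z=(\zeta,z')\in\CC\times\CC^{n-1}$, and extend $w^+$ by zero to $\CC^n$. On each line $z'=\text{const}$, the set $\{w>0\}$ carries the same Sobolev inequality as a disc of radius $\delta$.

\begin{lem}\label{sobolev}
Fix $z'$ and a real number $k\ge1$. If $\chi\ge0$ is Lipschitz on $\CC$ and vanishes wherever $w^+(\cdot,z')$ does, then
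\[
\int_\CC\chi^{2k}dA\le C(k)\,\delta^2\Big(\int_\CC|\nabla\chi|^2dA\Big)^k .
\]
\end{lem}

\begin{proof}
Tile $\CC$ by squares of side $\ell=R_1\delta$, where $R_1\ge R$ is a constant to be chosen. We may assume $3\ell\le\frac12$. Let $\mathcal Q$ be a square containing a point $\zeta_0$ with $w(\zeta_0,z')>0$. Jensen's formula reads
\[
m_i((\zeta,z'),\xi,r)=\frac1{2\pi}\int\log^+\frac r{|\eta-\zeta|}\,\Delta_\eta u_i(\eta,z')\,dA(\eta).
\]
Take $r=R\delta$ and integrate over $\zeta\in\mathcal Q$. By Lemma \ref{local}(3) and (\ref{growth}),
\[
h\operatorname{area}\big(\mathcal Q\cap\{w(\cdot,z')>0\}\big)\le\frac{\pi(R\delta)^2}2\,\nu_i((\zeta_0,z'),\xi,3\ell)\le ChR_1^{\alpha-2}\ell^2 .
\]
Choose $R_1$ so that $CR_1^{\alpha-2}\le\frac12$. Then $\chi$ vanishes on at least half of every square. The Sobolev-Poincar\'e inequality in the plane gives $\int_{\mathcal Q}\chi^{2k}\le C(k)\ell^2(\int_{\mathcal Q}|\nabla\chi|^2)^k$. Now sum over the squares, using $k\ge1$.
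\end{proof}

For $s\ge0$, with $\operatorname{vol}$ denoting Lebesgue measure, put
\[
y(s)=\delta^{-2}\operatorname{vol}\{w>s\},\qquad\eps=\Lambda\,\delta^{2/q}\,h^{-(n+1-a)} .
\]

\begin{lem}\label{level}
For $s\ge0$, $\tau>0$ and $k\in\{1,2q\}$, we have
\[
y(s+2\tau)^{\frac1k}\le C_2\,\eps\,\tau^{-(n+1)}\,y(s)^{\frac1q}.
\]
\end{lem}

\begin{proof}
Define
\[
\mathcal D(z')=\int_\CC|\nabla_\zeta(w-s-\tau)^+|^2\,dA(\zeta).
\]
This is a bounded function supported in $\{|z'|\le2\}$. Let $G$ be a smooth positive function on the closed ball $\{|z'|\le3\}\subset\CC^{n-1}$, with norm at most $1$ in $L^{2q/(2q-1)}$. The Dirichlet problem for the complex Monge-Amp\`ere equation on this ball, with density $G$ and boundary value $0$, has a smooth psh solution \cite{CKNS}. That solution is bounded independently of $G$ \cite{K98}. Dividing it by a constant, we obtain a smooth psh function $\psi(z')$ with
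\[
-1\le\psi\le0,\qquad\det(\psi_{j\bar l})=cG .
\]
If $n=1$, omit $z'$ and take $\psi=0$ and $G=1$.

Put $\tilde w=w-s+\tau\psi$, so that $\{w>s+\tau\}\subset\{\tilde w>0\}\subset\{w>s\}$. Let $v=u+\kappa\tilde w^+$ on $\BB_3$ and $v=u$ elsewhere. By Lemma \ref{local}, $v$ is continuous and $\omega_0$-psh, and $u\le v\le\min(\phi,u+Ch)$. On the open set $\{\tilde w>0\}$ we have $\omega_v\ge\kappa\tau\,dd^c\psi$. The term $j=1$ of (\ref{I}) gives
\[
\begin{split}
(n+1)(I(v)-I(u))&\ge\kappa^n\tau^{n-1}\int\tilde w^+\,dd^cu_i\wedge(dd^c\psi)^{n-1}\\
&=c\,\kappa^n\tau^{n-1}\int G(z')\Big(\int\tilde w^+\Delta_\zeta u_i\,dA\Big)dV(z').
\end{split}
\]
On each line the Lipschitz function $u_i+\kappa\tilde w$ is subharmonic. Testing it against the compactly supported function $\tilde w^+$, and noting that $\nabla_\zeta\tilde w=\nabla_\zeta w$, we get
\[
\int\tilde w^+\Delta_\zeta u_i\,dA\ge\kappa\int|\nabla_\zeta\tilde w^+|^2dA\ge\kappa\,\mathcal D(z').
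\]
Hence (\ref{hyp}) implies
\[
h^{n+1}\tau^{n-1}\int G\,\mathcal D\,dV\le C\Lambda h^a\big(\delta^2y(s)\big)^{\frac1q}.
\]
Taking the supremum over $G$ gives $\|\mathcal D\|_{L^k}\le C\eps\tau^{1-n}y(s)^{1/q}$ for $k=2q$, and therefore also for $k=1$. On the other hand, apply Lemma \ref{sobolev} to $\chi=(w-s-\tau)^+$ and integrate in $z'$. This gives $\tau^{2k}y(s+2\tau)\le C\|\mathcal D\|_{L^k}^k$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
We run a De Giorgi iteration, using $k=1$ while $y$ is large and $k=2q$ once it is small. For $j\in\mathbb Z$ let $k_j=1$ if $j\ge0$ and $k_j=2q$ if $j<0$. Define $\tau_j>0$ by
\[
\tau_j^{n+1}=C_2\,\eps\,2^{\frac{j+1}q-\frac j{k_j}} .
\]
Since $1<q<2q$, we have $\sum_{j\in\mathbb Z}\tau_j\le C\eps^{1/(n+1)}$. By Lemma \ref{level}, $y(s)\le2^{j+1}$ implies $y(s+2\tau_j)\le2^j$. Start from any $j$ with $y(0)\le2^{j+1}$ and let $j$ decrease to $-\infty$. We find that $y$ vanishes at $2\sum_j\tau_j$. As $w$ is continuous,
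\[
1<\sup w\le C\eps^{\frac1{n+1}} .
\]
Thus $h^{n+1-a}\le C\Lambda\delta^{2/q}$. By Lemma \ref{scale} and the assumption on $\alpha$,
\[
H\le Ch\delta^{-\alpha}\le C\Lambda^{\frac1{n+1-a}}\,\delta^{\frac2{(n+1-a)q}-\alpha}\le C\Lambda^{\frac1{n+1-a}} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}(2) and of the estimate in Theorem \ref{t3}, for $p<\infty$]
In the parabolic case take $u=\varphi_t$ and $\phi=\varphi_0$. Lemma \ref{energy} and H\"older's inequality give (\ref{hyp}) with $a=0$ and constant $C\|g_{0,T}\|_{L^p}$. The oscillation is bounded by (\ref{osc}), so Proposition \ref{main} applies.

In the elliptic case, suppose first that $u$ is smooth. Its oscillation is bounded by \cite{K98}. The inequality in (\ref{I}) gives (\ref{hyp}) with $a=1$, $\phi\equiv\max u$ and constant $C\|g\|_{L^p}$, so Proposition \ref{main} applies again. In general, use the heat semigroup to approximate $g$ in $L^1$ by smooth positive densities with the same mass and no larger $L^p$ norm. The smooth solutions given by Yau's theorem \cite{Yau}, normalized to have maximum $0$, are bounded in $C^{2/(nq)}$. A subsequence converges uniformly to a solution with density $g$. By uniqueness (see \cite{GZ}), this solution differs from $u$ by a constant.
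\end{proof}

\subsection{Bounded right hand sides}

For $q=1$ the series $\sum\tau_j$ diverges, and we use the maximum principle instead.

\begin{proof}[Proof of Theorem \ref{t2}(2) and of the estimate in Theorem \ref{t3}, for $p=\infty$]
By (\ref{osc}) we may assume $0\le\varphi\le B$. Put $H=\max_t[\varphi_t]_\alpha$ and assume (\ref{large}) with $\phi=\varphi_0$. Lemmas \ref{scale} and \ref{local} did not use $q$ or (\ref{hyp}). Choose $h$ and $\delta$ by Lemma \ref{scale} at a time when the maximum $H$ is attained. Then (\ref{growth}) and (\ref{charts}) hold for $u=\varphi_t$ at all times.

Define $S$ and $w(t,z)$ as in Lemma \ref{local}, with $A\varphi+t/T$ in place of $Au$, with $AB+1$ in place of $AB$, and with the supremum taken over $t$ as well. As before, $\sup w>1$, $w\le-1$ for $|z-z_0|\ge1$, and statement (3) holds at each time. At $t=0$ we have $m_i(z,\xi,R\delta)\le h$ by (\ref{large}), so $w(0,\cdot)\le0$. The function $u_i+hK_i$ is nonincreasing in $t$, because the circle means of $u_i$ are. Now (\ref{identity}) has the extra term $-\kappa t/T$ on its right side. Hence
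\[
\Psi=u_i+\kappa w+\kappa t/T-\kappa|z|^2
\]
is psh in $z$ and nonincreasing in $t$.

Let $\bar u(t,z)$ be the mean of $u_i$ over the disc $\{z+\zeta\xi:|\zeta|\le R\delta\}$. It is smooth, psh in $z$ and nonincreasing in $t$. By (\ref{growth}) there is a constant $\theta\in(0,1)$ with $0\le\theta(\bar u-u_i)\le\kappa$. So $\kappa w+\theta(\bar u-u_i)$ attains its maximum at a point where $w>0$. There $t>0$, and up to a constant $\Psi$ is touched from above by the smooth function $(1+\theta)u_i-\theta\bar u+\kappa t/T-\kappa|z|^2$. At this point we therefore have
\[
2(-\partial_t\varphi)\ge\kappa/T,\qquad2\omega_\varphi\ge\kappa\,dd^c|z|^2+\theta\,dd^c\bar u .
\]
Also $m_i(z,\xi,R\delta)\ge h$ there, while $m_i(z,\xi,c\delta)\le h/2$ for a small $c$ by (\ref{growth}). Convexity in $\log r$ gives $\nu_i(z,\xi,R\delta)\ge ch$. Thus $\Delta_\zeta\bar u=2(R\delta)^{-2}\nu_i(z,\xi,R\delta)\ge ch\delta^{-2}$. The equation now yields $\Lambda\ge ch^{n+1}/(T\delta^2)$, and so $H\le C(T\Lambda)^{1/(n+1)}$.

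For a smooth solution of the elliptic equation, the same argument without the variable $t$ gives $\|g\|_{L^\infty}\ge ch^n\delta^{-2}$. This bounds $[u]_{2/n}$ when $n\ge3$, and we conclude by the approximation used above.
\end{proof}

\subsection{Sharpness of the estimates}

All the examples are built on one background potential. Near a point of $M$ choose coordinates and a potential $\rho$ of $\omega_0$ with $\rho(0)=0$ and $\rho\ge|z|^2/2$. For a small $r>0$, let $\vartheta$ be smooth, convex and nondecreasing, constant on $(-\infty,r/4]$, and equal to the identity on $[r,\infty)$. Then $\psi_0=\vartheta(\rho)-\rho$, extended by zero, is $\omega_0$-psh. The form $\omega_{\psi_0}$ vanishes near $0$ and equals $\omega_0$ outside $\{\rho\le r\}$. Let $0\le\eta\le1$ be a cut-off function supported in the coordinate ball and equal to $1$ near $\{\rho\le r\}$. Dilate the coordinates so that $\omega_{\psi_0}=0$ on $\BB_3$, and call the coordinate ball $\BB_{R_0}$.

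There is then $\eps_0>0$ with the following property. If $U$ is smooth and psh on $\BB_{R_0}$ and $\|U\|_{C^2(\BB_{R_0}\setminus\BB_3)}\le\eps_0$, then $\widehat U=\psi_0+\eta U$ is $\omega_0$-psh, and
\begin{equation}\label{glue}
\omega_{\widehat U}=dd^cU\ \text{ on }\BB_3,\qquad\omega_{\widehat U}\le C\omega_0\ \text{ on }M\setminus\BB_3 .
\end{equation}

It suffices to construct smooth paths $\varphi$ with $\partial_t\varphi\le0$ and $\omega_\varphi\ge0$. Indeed, $(1-\eps)\varphi-\eps t$ is then a solution, and as $\eps\to0$ its right hand side $e^F$ converges uniformly to the \emph{density} $(-\partial_t\varphi)\omega_\varphi^n/\omega_0^n$ of the path.

Fix a smooth nondecreasing function $\beta$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. To \emph{move} from $u$ to $u'\le u$ in time $\tau$ means to follow $u+\beta((t-t_0)/\tau)(u'-u)$ on an interval $[t_0,t_0+\tau]$. Successive moves join smoothly. Each path below starts at time $T/2$ from a function $u$ that is bounded in $C^2$. We precede it by the move from $0$ to $u-\max u$, which has bounded density, and we suppress the bounded constant $\max u$. After its last move a path stays constant.

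\begin{proof}[Proof of Theorem \ref{t1}(2)]
Let $a_0\ge a_1\ge\dots>0$, with $a_0$ small and fixed. Define convex nondecreasing functions $\chi_k$ by $\chi_k(0)=0$ and
\[
\chi_k'(x)=\sum_{0\le j<k}(a_j-a_{j+1})\beta(x+j+1)+a_k\beta(x+k+1).
\]
The function $U_k=\chi_k(\log|z|^2)$ is smooth and psh. It is constant for $|z|^2\le e^{-k-1}$, and equals $a_0\log|z|^2$ for $|z|\ge1$, so (\ref{glue}) applies. For $k\ge1$,
\[
\chi_k'-\chi_{k-1}'=a_k\big(\beta(x+k+1)-\beta(x+k)\big).
\]
Hence $0\le U_{k-1}-U_k\le a_k$. This difference equals $a_k$ at the origin and is supported in $\{|z|^2\le e^{1-k}\}$. For $x\le1-k$, the first two derivatives of $\chi_{k-1}$ and $\chi_k$ are at most $Ca_{k-1}$. Consequently the move from $\widehat U_{k-1}$ to $\widehat U_k$ in time $\tau_k$ has density at most
\begin{equation}\label{move}
C\,a_{k-1}^{n+1}\,e^{nk}\,\tau_k^{-1}\,\mathbf 1_{\{|z|^2\le e^{1-k}\}} .
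\end{equation}
Take $\tau_k=2^{-k-1}T$. Then (\ref{move}) is strictly less than $e^{C_3k}$, with $C_3>0$ independent of $a_1,a_2,\dots$. Now choose
\[
b_k=W(C_3(k+1))^{-\frac1n},\qquad S_k=b_0+\dots+b_k,\qquad a_k=a_0b_k/S_k .
\]
The sequence $a_k$ is nonincreasing. Since $J_W=\infty$, we have $S_k\to\infty$. By the Abel-Dini theorem, $\sum b_k/S_k=\infty$ and $\sum b_k/S_k^{n+1}<\infty$.

Perform the moves $1,\dots,l$, and perturb the path with a sufficiently small $\eps=\eps(l)$. During the $k$-th move we have $F\le C_3k$, and the integral of $e^F$ is at most $Ca_{k-1}^{n+1}$. Therefore
\[
\Ent_W(F)\le C+C\sum_{k\ge1}a_{k-1}^{n+1}W(C_3k)\le C+C\sum_{k\ge0}\frac{b_k}{S_k^{n+1}} .
\]
This bound does not depend on $l$, whereas $\varphi(T,0)\le C-\frac12\sum_{k=1}^la_k\to-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}(3) and of the sharpness in Theorem \ref{t3}]
For the time variable, let $\tau>0$ be small and take $a_1=a_2=\tau^{\alpha_*/2}$, $\tau_1=T/4$ and $\tau_2=\tau$. Perform the first two moves. By (\ref{move}), the $L^p$ norm of the density is at most $C+Ca_1^{n+1}\tau^{-1/q}\le C$. During the second move $\varphi(\cdot,0)$ drops by $\tau^{\alpha_*/2}$ in time $\tau$.

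For the space variable we concentrate the density along a hypersurface, as in the examples of \cite{Plis,GKZ}, but we let the concentration die out inside the chart. For a large integer $k$, put $L=4^k$ and $\delta=e^{-L/2}$. For $0\le y\le L$ define
\[
P(z')=\sum_{j=1}^k|z'|^{2j},\qquad b=\delta^2e^{y+P},\qquad U_y(\zeta,z')=\log(|\zeta|^2+b).
\]
If $n=1$, take $P=0$. The function $U_y$ is smooth and psh, and $0\le\partial_yU_y\le1$. We have $\|P\|_{C^2(\BB_{R_0})}\le L^C$. So wherever $|\zeta|^2+b\ge1$ in $\BB_{R_0}$, the function $U_y$ and its first two derivatives are bounded by $L^C$. This holds everywhere if $y=L$. It also holds outside $\BB_3$ for every $y$, because there $|\zeta|\ge2$ or $P\ge L$. Hence, if $h$ is a fixed positive power of $\delta$ and $k$ is large, (\ref{glue}) applies to $hU_y$, and $\widehat{hU_L}$ is bounded in $C^2$.

Let $\det$ denote the determinant of the complex Hessian, with $\det P=1$ if $n=1$. A direct computation gives
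\[
\det U_y=\frac{b^n}{(|\zeta|^2+b)^{n+1}}\det P .
\]
The eigenvalues of the complex Hessian of $P$ are at most $\sum_{j=1}^kj^2|z'|^{2j-2}$. Comparing coefficients, this sum is at most $2(1+P)^3$. Taking the $L^p$ norm in $\zeta$ first, we obtain
\begin{equation}\label{det}
\|\det U_y\|_{L^p(\BB_3)}\le C\sup_{z'}\big(b^{-\frac1q}(1+P)^{3(n-1)}\big)\le C\delta^{-\frac2q}e^{-\frac yq}.
\end{equation}
Since $d\psi_0(0)=0$, we also have
\begin{equation}\label{jump}
\widehat{hU_0}(\delta,0)-\widehat{hU_0}(0,0)=h\log2+O(\delta^2).
\end{equation}
With $h=\delta^{2/(nq)}$, the functions $\widehat{hU_0}$ have Monge-Amp\`ere densities bounded in $L^p$, by (\ref{glue}) and (\ref{det}). So (\ref{jump}) proves the sharpness in Theorem \ref{t3}.

For the parabolic equation take $h=\delta^{\alpha_*}$. On $[T/2,T]$ follow the path $\widehat{hU_{y(t)}}$, where
\[
\frac1{1+y(t)}=\frac{1+L\beta(2t/T-1)}{1+L}.
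\]
Then $y$ decreases from $L$ to $0$, and $0\le-\partial_t\varphi\le Ch(1+y)^2$. At each time the $L^p(M)$ norm of the density is at most
\[
Ch(1+L)^2+Ch^{n+1}\delta^{-\frac2q}(1+y)^2e^{-\frac yq}\le C .
\]
At time $T$, (\ref{jump}) gives an oscillation of order $\delta^{\alpha_*}$ over a distance of order $\delta$.
\end{proof}

\section{The $L^\infty$ bound for parabolic Hessian equations}

The structural conditions of \cite[Section 3]{CC} require $\partial_if>0$, $\prod_{i=0}^n\partial_if\ge c_0$ and $\sum_{i=0}^n\lambda_i\partial_if\le C_0f$ on $\Gamma_+$. By the arithmetic-geometric mean inequality, they imply the hypothesis of Theorem \ref{t4} with $\gamma=(n+1)c_0^{1/(n+1)}/C_0$. We reduce (\ref{hess}) to (\ref{eq}) by comparison. For reductions of this kind in the elliptic case, see \cite{GPT,GL}.

\begin{proof}[Proof of Theorem \ref{t4}]
The assumption on $\Gamma$ gives $-\partial_t\varphi+\operatorname{tr}_{\omega_0}\omega_\varphi>0$. Hence $\varphi-nt$ cannot attain its maximum at a positive time, and $\varphi\le\sup\varphi_0+nT$.

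For the lower bound, choose $b\ge0$ with $\gamma^{n+1}e^b>1$, and put $\tilde F=(n+1)F+b$. By \cite[Proposition 2.3]{CC}, equation (\ref{eq}) has a solution on $[0,T]\times M$ for every smooth $F$ and every smooth initial K\"ahler potential. Let $\psi$ be the solution with right hand side $e^{\tilde F}$ and constant initial value $\inf\varphi_0$.

Suppose that $\psi-\varphi$ has a positive maximum. It is attained at a positive time, where $-\partial_t\varphi\ge-\partial_t\psi>0$ and $\omega_\varphi\ge\omega_\psi>0$. At that point the argument of $f$ lies in $\Gamma_+$, so
\[
e^{(n+1)F}\ge\gamma^{n+1}(-\partial_t\psi)\frac{\omega_\psi^n}{\omega_0^n}=\gamma^{n+1}e^be^{(n+1)F},
\]
which is impossible. Thus $\varphi\ge\psi$.

The weight $\tilde W(x)=W((x-b)^+)$ satisfies $J_{\tilde W}<\infty$ and $\Ent_{\tilde W}(\tilde F)=e^b\Ent_W((n+1)F)$. Theorem \ref{t1}(1) now bounds $\psi$ from below.
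\end{proof}

The class in Theorem \ref{t4} contains $f=(\lambda_0\cdots\lambda_n)^{1/(n+1)}$. By Theorem \ref{t1}(2), the condition $J_W<\infty$ is therefore necessary for this class.

\end{document}
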